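# Undecidability of Isospectrality for Finite Covers and Nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for certain pairs of flat torus bundles to be isospectral, and deduce that isospectrality is undecidable. There is a closed nine-dimensional Riemannian manifold for which no algorithm decides whether two finite covers are isospectral. For the covers of another fixed manifold, the number of eigenvalues that must be compared has no computable bound. We also reduce Hilbert's tenth problem over $\mathbf Q$ to the isospectrality of two-step nilmanifolds.

## §1 Introduction

Two closed Riemannian manifolds are *isospectral* if their Laplacians on functions have the same eigenvalues with the same multiplicities. Since Milnor's first example [Mi], one aim of spectral geometry has been to say exactly when this happens.

Many sufficient conditions are known. Sunada's condition [S] compares two permutation characters. Gordon and Wilson [GW] use almost inner automorphisms of nilpotent groups, and DeTurck and Gordon [DG] place both methods in a common setting. Gornet [Gt] lifts isospectrality from a quotient nilmanifold to a nilmanifold of higher step, and so obtains examples outside that setting.

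In some situations there is also a converse or a finite test. Pesce [P] proved a converse to Sunada's theorem for generic metrics, and Brooks [Br] asked how far a converse holds in general. Ouyang and Pesce [OP] classified the continuous isospectral deformations among two-step nilmanifolds. Gornet characterized the representation equivalent lattices of a two-step group; see [Gt, Theorem 4.5]. For flat tori with rational Gram matrices, modular forms reduce isospectrality to a finite calculation; see [NRR]. For hyperbolic surfaces of given genus with injectivity radius bounded below, a bounded number of eigenvalues determines all the others [BC].

The purpose of this paper is to show that no effective criterion exists in general, even in the settings of Sunada and of Gordon–Wilson.

**Theorem A.** *There is an algorithm that assigns to each polynomial $f\in\mathbf Z[t_1,\dots,t_m]$ two diffeomorphic two-step Riemannian nilmanifolds $(\Gamma\backslash N,g)$ and $(\Gamma'\backslash N,g)$, given by rational data, with the following properties.*

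1. *If $f$ has no rational zero, then $\Gamma$ and $\Gamma'$ are representation equivalent, and the manifolds are isospectral on forms of every degree.*
2. *If $f$ has a rational zero, then the manifolds are not isospectral on functions.*

According to the recent preprint [O], the existence of a rational zero is undecidable. Granting that result, isospectrality of two-step nilmanifolds is undecidable, and so is representation equivalence of their lattices. This consequence is our only use of [O]. None of Theorems A, B and C depends on it.

**Theorem B.** *There is a closed nine-dimensional Riemannian manifold $X$ such that no algorithm decides whether two finite Riemannian covers of $X$ are isospectral. The problem remains undecidable for pairs of covers that are known to be diffeomorphic and not isometric. The same holds for isospectrality on forms of every degree.*

For each $d$, a closed manifold has finitely many covers of degree $d$. Hence some finite number of eigenvalues separates those that are not isospectral. This number can grow extremely fast.

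**Theorem C.** *There is a closed Riemannian manifold $X'$ with the following property. For every computable function $\nu:\mathbf N\to\mathbf N$ there are infinitely many $d$ such that two $d$-fold Riemannian covers of $X'$ have the same first $\nu(d)$ eigenvalues but are not isospectral.*

The input in Theorem B is a finite list of permutations. The difficulty does not come from comparing real numbers: in our examples the answer is independent of all metric choices made in the construction. Moreover, the isospectral pairs of covers of $X$ are not recursively enumerable (Corollary 4.8). Thus no collection of constructions whose hypotheses can be certified by an algorithm accounts for all of them. We know of no earlier undecidability theorem for isospectrality of closed manifolds.

The three theorems come from the following examples. Here $W$ is a recursively enumerable set that we are free to choose.

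**Table I: The Examples**

| Example | Pair of manifolds | Dimension | Isospectral exactly when |
|---|---|---|---|
| I | double covers of a two-step nilmanifold | depends on $f$ | $f$ has no rational zero |
| II | $p^8$-fold covers of $X$ | 9 | $p\notin W$ |
| III | $2^{k+2}$-fold covers of $X'$ | fixed | $k\notin W$ |

Section 2 fixes notation. In Section 3 we prove an exact criterion for the isospectrality of two flat torus bundles. As in [Gt], the spectrum is split according to characters of a torus. Here the fundamental group of the base permutes the characters, and each character sees only its own stabilizer. In Section 4 we choose the monodromy so that these stabilizers encode an unsolvable problem. Two group-theoretic propositions are proved in the Appendix.

## §2 Background and Notation

All manifolds and covers are connected.

Let $B$ be a closed Riemannian manifold with universal cover $\tilde B$ and deck group $\Pi$. Let $\Pi$ act linearly on a free abelian group $\Lambda$ of rank $n$. Put
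$$V=\operatorname{Hom}(\Lambda,\mathbf R),\qquad L=\operatorname{Hom}(\Lambda,\mathbf Z),\qquad T=V/L .$$
These carry the dual action, so that $\langle\gamma\xi,\gamma v\rangle=\langle\xi,v\rangle$. Each $\xi\in\Lambda$ gives a character $\chi_\xi(v)=\exp(2\pi i\langle\xi,v\rangle)$ of $T$.

A *fibre metric* is a smooth family $h_x$, $x\in\tilde B$, of inner products on $V$ such that $h_{\gamma x}(\gamma v,\gamma v)=h_x(v,v)$ and $\det h_x$ is constant. Fibre metrics exist. Take a smooth compactly supported $\varphi\ge0$ that is positive on a fundamental domain, form $\sum_\gamma\varphi(\gamma^{-1}x)|\gamma^{-1}v|^2$, and rescale to determinant one.

Give $Y=\tilde B\times T$ the metric $g_B+h_x$, and write $|\xi|_x$ for the norm dual to $h_x$. Since $\det h_x$ is constant, every smooth function $f$ on $\tilde B$ satisfies
$$\Delta(f\chi_\xi)=(\Delta f+U_\xi f)\chi_\xi,\qquad U_\xi(x)=4\pi^2|\xi|_x^2. \tag{2.1}$$
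We normalize the measure on $Y$ so that each fibre has mass one.

A *cocycle* is a map $c:\Pi\to T$ with $c(\gamma\delta)=c(\gamma)+\gamma c(\delta)$. It defines a free, proper, isometric action on $Y$ by
$$\gamma_c(x,v)=(\gamma x,\ \gamma v+c(\gamma)).$$
The quotient is a closed Riemannian manifold $M_c=M_c(\Pi,h)$, which is a torus bundle over $B$. The zero cocycle gives $M_0$.

**Proposition 2.2.** *Let $e\in L$ be a primitive vector fixed by $\Pi$, let $\alpha:\Pi\to\mathbf Z$ be a homomorphism, and let $p\geq 2$ be an integer. Put $c(\gamma)=\alpha(\gamma)e/p$. Let $\Pi'\subset\Pi$ have finite index $d$.*

1. *$M_0(\Pi',h)$ and $M_c(\Pi',h)$ are diffeomorphic.*
2. *Both are Riemannian covers of degree $pd$ of the quotient of $M_0(\Pi,h)$ by the translation $e/p$.*
3. *$M_0(\Pi',p^2h)$ and $M_c(\Pi',p^2h)$ are Riemannian covers of degree $p^nd$ of $M_0(\Pi,h)$.*

*Proof.* Choose a smooth function $f$ on $\tilde B$ with $f(\gamma x)=f(x)+\alpha(\gamma)$. The map $(x,v)\mapsto(x,v+f(x)e/p)$ conjugates $\gamma_0$ to $\gamma_c$, which gives (1). The two actions agree modulo $e/p$, which gives (2). For (3), use $(x,v)\mapsto(x,pv)$ and the fact that $pc=0$. ∎

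A finite cover of a fixed manifold is presented to an algorithm by the permutations that a fixed generating set of the fundamental group induces on a fibre. In Proposition 2.2 these permutations can be computed from $p$, $\alpha$ and the action of $\Pi$ on $\Pi/\Pi'$.

A Riemannian nilmanifold is *given by rational data* if its Lie algebra has rational structure constants in an orthonormal basis, and its lattice is specified by generators whose logarithms have rational coordinates. Two lattices in $N$ are *representation equivalent* if the right translation representations of $N$ on the two $L^2$ spaces are unitarily equivalent. This implies isospectrality [GW].

A set is *recursively enumerable* (r.e.) if an algorithm lists its elements. There are r.e. sets for which membership is undecidable, and the complement of such a set is not r.e. We use two known theorems.

**Theorem 2.3 (Davis–Putnam–Robinson, Matiyasevich; see [Ma]).** *For every r.e. set $A\subset\mathbf Z$ there is $f\in\mathbf Z[t_1,\dots,t_m]$ such that $A$ is the set of first coordinates of the integer zeros of $f$.*

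**Theorem 2.4 (Ol'shanskii–Sapir [OS]).** *Every finitely generated group $G$ with an r.e. set of defining relations embeds in a finitely presented group $H$ in such a way that elements of $G$ which are conjugate in $H$ are conjugate in $G$.*

## §3 A Criterion for Isospectrality of Flat Torus Bundles

Fix a cocycle $c$, and let $\Pi_\xi$ be the stabilizer of $\xi\in\Lambda$.

**Definition 3.1.** An element $\xi\in\Lambda$ is *twisted* if $\langle\xi,c(\gamma)\rangle\ne0$ in $\mathbf R/\mathbf Z$ for some $\gamma\in\Pi_\xi$.

The cocycle identity gives $\langle\delta\xi,c(\delta\gamma\delta^{-1})\rangle=\langle\xi,c(\gamma)\rangle$ for $\gamma\in\Pi_\xi$ and $\delta\in\Pi$. Hence being twisted depends only on the orbit of $\xi$.

**Theorem 3.2.**

1. *If no element of $\Lambda$ is twisted, then $M_0$ and $M_c$ are isospectral on forms of every degree.*
2. *If some element is twisted, then $M_0$ and $M_c$ are not isospectral on functions. However, their eigenvalues less than*
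$$E=\inf\{U_\xi(x):\ \xi\text{ twisted},\ x\in\tilde B\}$$
*agree, with multiplicities.*

**Remark.** Part (1) is a version of the almost inner construction of [GW] and [DG]. Part (2) rests on the diamagnetic inequality and its case of equality, as in Helffer's treatment of the Aharonov–Bohm effect [H]. We include the proofs.

*Proof of Theorem 3.2.*

We work with complex forms of a fixed degree. Let $\tau_v$ denote translation by $v\in T$, an isometry of $Y$. A form $\omega$ on $Y$ has *weight* $\xi$ if $\tau_v^*\omega=\chi_\xi(v)\omega$ for all $v$. Since $\gamma_c=\tau_{c(\gamma)}\circ\gamma_0$, such a form satisfies
$$\gamma_c^*\omega=\chi_\xi(c(\gamma))\,\gamma_0^*\omega, \tag{3.3}$$
and $\gamma_c^*\omega$ has weight $\gamma^{-1}\xi$.

Let $\mathcal D_c(\xi)$ consist of the smooth forms of weight $\xi$ that are invariant under $\gamma_c$ for all $\gamma\in\Pi_\xi$ and have compact support modulo $\Pi_\xi$. For such a form, $|\omega|$ is a function on $\Pi_\xi\backslash\tilde B$. Put
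$$\|\omega\|^2=\int_{\Pi_\xi\backslash\tilde B}|\omega|^2,\qquad S_c\,\omega=\sum_{\gamma\in\Pi_\xi\backslash\Pi}\gamma_c^*\omega .$$
The sum is locally finite and defines a smooth form on $M_c$. Let $\mathcal H_c(\xi)$ be the $L^2$ closure of $S_c\mathcal D_c(\xi)$. Both $S_c\mathcal D_c(\xi)$ and its closure depend only on the orbit of $\xi$.

**Lemma 3.4.** *The map $S_c$ preserves norms and commutes with $\Delta$. The space of $L^2$ forms on $M_c$ is the orthogonal sum of the spaces $\mathcal H_c(\xi)$, one for each orbit. Each $\mathcal H_c(\xi)$ reduces $\Delta$, and $S_c\mathcal D_c(\xi)$ is a core for the restriction.*

In degree zero, let $\mu_c(\xi)$ be the least eigenvalue of $\Delta$ on $\mathcal H_c(\xi)$.

**Lemma 3.5.** *If $\xi$ is twisted, then $\mu_c(\xi)>\mu_0(\xi)\ge\inf U_\xi$.*

Suppose that $\xi$ is not twisted. By (3.3), $\mathcal D_c(\xi)=\mathcal D_0(\xi)$. By Lemma 3.4, $S_cS_0^{-1}$ extends to a unitary map $\mathcal H_0(\xi)\to\mathcal H_c(\xi)$ that intertwines the Laplacians. This proves (1).

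For (2), the untwisted orbits again contribute equally to the two spectra. Let $\lambda_0$ and $\lambda_c$ be the least eigenvalues contributed by twisted orbits to $M_0$ and $M_c$. They exist because the spectra are discrete. We have $\lambda_c=\mu_c(\xi)$ for some twisted $\xi$, so Lemma 3.5 gives
$$\lambda_c>\mu_0(\xi)\ge\lambda_0\ge E.$$
Thus the spectra agree below $\lambda_0$, while $\lambda_0$ has strictly larger multiplicity on $M_0$ than on $M_c$. It remains to prove the lemmas.

*Proof of Lemma 3.4.*

Forms of distinct weights are orthogonal on every fibre. The terms of $S_c\omega$ have distinct weights, so unfolding the integral over $B$ gives $\|S_c\omega\|=\|\omega\|$. For the same reason, distinct orbits give orthogonal subspaces. The maps $\tau_v$ and $\gamma_c$ are isometries, so $\Delta$ preserves $\mathcal D_c(\xi)$ and commutes with $S_c$.

Let $\mathcal D$ be the algebraic sum of the spaces $S_c\mathcal D_c(\xi)$. By a partition of unity, every smooth form on $M_c$ equals $\sum_{\gamma\in\Pi}\gamma_c^*\phi$ for some compactly supported smooth form $\phi$ on $Y$. The Fourier series $\phi=\sum_\xi\phi_\xi$ along $T$ converges in $C^\infty$, with supports in a fixed compact set. Moreover,
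$$\sum_{\gamma\in\Pi}\gamma_c^*\phi_\xi=S_c\Big(\sum_{\gamma\in\Pi_\xi}\gamma_c^*\phi_\xi\Big)\in\mathcal D .$$
Hence $\mathcal D$ is dense in the $C^\infty$ topology, and so is a core for $\Delta$.

The orthogonal projection onto $\mathcal H_c(\xi)$ maps $\mathcal D$ onto $S_c\mathcal D_c(\xi)$ and commutes with $\Delta$ on $\mathcal D$. The remaining assertions follow by taking closures. ∎

*Proof of Lemma 3.5.*

For a function $f$ on $\tilde B$ put
$$\mathcal E(f)=\int_{\Pi_\xi\backslash\tilde B}\big(|df|^2+U_\xi|f|^2\big),$$
whenever the integrand is $\Pi_\xi$-invariant. If $f\chi_\xi\in\mathcal D_0(\xi)$, then by (2.1) the Dirichlet integral of $S_0(f\chi_\xi)$ is $\mathcal E(f)$. This gives $\mu_0(\xi)\ge\inf U_\xi$.

Take an eigenfunction of norm one in $\mathcal H_c(\xi)$ with eigenvalue $\mu_c(\xi)$, and let $f\chi_\xi$ be its component of weight $\xi$. Then $f$ is smooth, and
$$f(\gamma x)\,\chi_\xi(c(\gamma))=f(x)\qquad(\gamma\in\Pi_\xi). \tag{3.6}$$
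Parseval's identity and unfolding give $\int_{\Pi_\xi\backslash\tilde B}|f|^2=1$ and $\mathcal E(f)=\mu_c(\xi)$.

The function $|f|$ is $\Pi_\xi$-invariant and locally Lipschitz, and $\mathcal E(|f|)\le\mathcal E(f)$. Since $\Pi_\xi\backslash\tilde B$ is complete, $|f|$ is a limit of compactly supported smooth functions in the norm $(\mathcal E+\|\cdot\|^2)^{1/2}$. Therefore $S_0(|f|\chi_\xi)$ is defined as a unit vector of $\mathcal H_0(\xi)$ with Dirichlet integral $\mathcal E(|f|)$. Thus
$$\mu_0(\xi)\le\mathcal E(|f|)\le\mathcal E(f)=\mu_c(\xi).$$

Suppose that equality holds throughout. Then $S_0(|f|\chi_\xi)$ is an eigenfunction. Hence $|f|$ is a smooth, nonzero, nonnegative solution of $(\Delta+U_\xi-\mu_0(\xi))|f|=0$. By the strong maximum principle it is positive. On $\tilde B$ we may therefore write $f=|f|e^{i\theta}$, and
$$0=\mathcal E(f)-\mathcal E(|f|)=\int_{\Pi_\xi\backslash\tilde B}|f|^2|d\theta|^2 .$$
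So $\theta$ is constant. Now (3.6) gives $\chi_\xi(c(\gamma))=1$ for all $\gamma\in\Pi_\xi$, contrary to the assumption that $\xi$ is twisted.

This proves Lemma 3.5, and with it Theorem 3.2. ∎

## §4 Examples Encoding Unsolvable Problems

In every example $c=\alpha e/p$, as in Proposition 2.2. Thus $\xi$ is twisted exactly when
$$p\nmid\langle\xi,e\rangle\,\alpha(\gamma)\quad\text{for some }\gamma\text{ fixing }\xi.$$

### Example I

Consider a system of equations of degree at most two with integer coefficients. Setting $t_0=1$, write it as
$$\sum_{i,j=0}^rA^l_{ij}\,t_it_j=0\qquad(l=1,\dots,q). \tag{4.1}$$
Any polynomial system can be put effectively in this form by introducing new unknowns for products. The original solutions, over any subring of $\mathbf Q$, extend uniquely to the new unknowns. After adding unused unknowns if necessary, we assume $r\ge2$.

Define a bilinear map $\Phi:\mathbf Z^{r+1}\times\mathbf Z^{r+1}\to\mathbf Z^{r+q}$ by giving $\Phi(\eta,s)$ the components
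$$\eta_0s_i-\eta_is_0\quad(1\le i\le r),\qquad\sum_{i,j}A^l_{ij}\,\eta_is_j\quad(1\le l\le q).$$
If $\eta_0s_0\neq0$, then
$$\Phi(\eta,s)=0\iff\eta/\eta_0=s/s_0=(1,t)\ \text{ for a solution }t\text{ of (4.1)}. \tag{4.2}$$

Let $B=\mathbf R^{r+1}/\mathbf Z^{r+1}$ and $\Lambda=\mathbf Z^{r+1}\oplus\mathbf Z^{r+q}$. Let $s\in\Pi=\mathbf Z^{r+1}$ act by
$$s\cdot(\eta,\zeta)=(\eta,\ \zeta+\Phi(\eta,s)).$$
This extends to an action of $\mathbf R^{r+1}$ on $V$ by maps $1+J_s$, where $J_s$ is linear in $s$ and $J_sJ_{s'}=0$. Hence $N=V\rtimes\mathbf R^{r+1}$ is two-step nilpotent. The fibre metric $h_x(v,v)=|(1-J_x)v|^2$ gives the left invariant metric $g$ on $N$ for which the standard basis is orthonormal.

Take $\langle(\eta,\zeta),e\rangle=\eta_0$, $\alpha(s)=s_0$ and $p=2$. Then $M_0=\Gamma\backslash N$ and $M_c=\Gamma'\backslash N$, where
$$\Gamma=L\rtimes\mathbf Z^{r+1},\qquad\Gamma'=\{(v+\tfrac12s_0e,\ s):v\in L,\ s\in\mathbf Z^{r+1}\}.$$
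These nilmanifolds are given by rational data. By Proposition 2.2 they are diffeomorphic double covers of one nilmanifold.

Let $\mathbf Z_{(2)}$ be the ring of rational numbers with odd denominator.

**Proposition 4.3.** *If (4.1) has a solution in $\mathbf Z_{(2)}$, then $M_0$ and $M_c$ are not isospectral. Otherwise they are isospectral on forms of every degree, and $\Gamma$ and $\Gamma'$ are representation equivalent.*

*Proof.* The element $(\eta,\zeta)$ is twisted exactly when $\Phi(\eta,s)=0$ for some $s$ with $\eta_0s_0$ odd. By (4.2), this yields a solution in $\mathbf Z_{(2)}$. Conversely, if $t$ is a solution with odd common denominator $D$, take $\eta=s=D(1,t)$. The spectral assertions now follow from Theorem 3.2.

The right action of $N$ on $Y=L\backslash N$ commutes with the maps $\tau_v$, $\gamma_0$ and $\gamma_c$. It therefore preserves the spaces $\mathcal D_0(\xi)$ and $\mathcal D_c(\xi)$, and commutes with $S_0$ and $S_c$. If nothing is twisted, the unitary map $\bigoplus S_cS_0^{-1}$ thus intertwines the two representations. ∎

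*Proof of Theorem A.* We pass from $\mathbf Q$ to $\mathbf Z_{(2)}$ by a standard device. Let $f^*(t,y)=y^{\deg f}f(t/y)$ be the homogenization of $f$, and consider the system
$$f^*(t,y)=0,\qquad yw=z^2+z+2 .$$
In any real solution $y\ne0$, so a solution in $\mathbf Z_{(2)}$ gives a rational zero of $f$.

Conversely, write a rational zero of $f$ as $t/y$ with $t$ and $y$ integral. By Hensel's lemma, $z^2+z+2$ has a root modulo every power of $2$. So for a suitable integer $z$, the number $w=(z^2+z+2)/y$ lies in $\mathbf Z_{(2)}$.

Put the system in the form (4.1) and apply Proposition 4.3. ∎

### Example II

To keep the base manifold fixed we use nonabelian monodromy. Let $F$ be the free group on $a_0,\dots,a_r$, where $r\ge2$. Let $\varepsilon_j:F\to\mathbf Z$ be the exponent sum of $a_j$.

**Proposition 4.4.** *There is an affine action $w\cdot y=\ell(w)y+z(w)$ of $F$ on $\mathbf R^3$, with $\ell(w)\in GL(3,\mathbf Z)$ and $z(w)\in\mathbf Z^3$, such that:*

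1. *$a_0$ fixes $0$;*
2. *every element with a fixed point is conjugate to a power of some $a_j$;*
3. *the group generated by the vectors $\ell(a_j)y-y$, for $j=1,2$ and $y\in\mathbf Z^3$, contains $50\,\mathbf Z^3$.*

**Proposition 4.5.** *Let $W$ be an r.e. set of primes. There is a finitely presented group $Q$ with generators $u_0,\dots,u_r$, $r\ge2$, such that:*

1. *$u_0$ is conjugate to $u_0^p$ for every $p\in W$;*
2. *if $k\ne0$ and $u_0^k$ is conjugate to $u_j^l$, then $j=0$ and $l/k$ lies in the subgroup of $\mathbf Q^\times$ generated by $W$.*

Both propositions are proved in the Appendix.

Fix an r.e. set $W$ of primes with $2\in W$, and let $Q$ be as in Proposition 4.5. Let $w\mapsto\bar w$ be the homomorphism $F\to Q$ sending $a_j$ to $u_j$. Following Mihailova [Mh], form
$$P=\{(w,w')\in F\times F:\ \bar w=\bar w'\}.$$
This group is generated by the pairs $(a_j,a_j)$ and the pairs $(R,1)$, where $R$ runs over a finite set of relators of $Q$. Hence there is a closed orientable hyperbolic surface $B$ whose fundamental group $\Pi$ maps onto $P$. We write this map as $\gamma\mapsto(w,w')$.

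Let $\Pi$ act on $\Lambda=\mathbf Z\oplus\mathbf Z^3\oplus\mathbf Z^3$ by
$$\gamma\cdot(m,y,y')=\big(m,\ \ell(w)y+m\,z(w),\ \ell(w')y'+m\,z(w')\big).$$
If $m\ne0$, then $\gamma$ fixes $(m,y,y')$ exactly when $w$ fixes $y/m$ and $w'$ fixes $y'/m$. Choose any fibre metric $h$ and put
$$X=M_0(\Pi,h).$$
This is a bundle of $7$-tori over a surface, so $\dim X=9$.

Let $e$ be the coordinate $m$, and put $\alpha(\gamma)=\varepsilon_0(w)$ and $\beta(\gamma)=\varepsilon_0(w')$. For a prime $p$, the subgroup $\Pi_p=\beta^{-1}(p\mathbf Z)$ has index $p$. With $c=\alpha e/p$, define
$$X_p=M_0(\Pi_p,p^2h),\qquad X_p^*=M_c(\Pi_p,p^2h).$$
By Proposition 2.2 these are diffeomorphic Riemannian covers of $X$ of degree $p^8$. They can be computed from $p$.

**Proposition 4.6.** *If $p\in W$, then $X_p$ and $X_p^*$ are not isospectral. If $p\notin W$, they are isospectral on forms of every degree.*

*Proof.* We apply Theorem 3.2 to $\Pi_p$.

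Let $p\in W$, and choose $g\in F$ with $\bar gu_0\bar g^{-1}=u_0^p$. Take $\gamma\mapsto(ga_0g^{-1},a_0^p)$. Then $\gamma\in\Pi_p$ and $\alpha(\gamma)=1$. Since $\gamma$ fixes $(1,z(g),0)$, that element is twisted.

Let $p\notin W$, and suppose that $\gamma\in\Pi_p$ fixes $(m,y,y')$ with $p\nmid m\,\alpha(\gamma)$. Then $m\ne0$, so $w$ and $w'$ both have fixed points. Put $k=\alpha(\gamma)\ne0$. By Proposition 4.4, $w$ is conjugate to $a_0^k$, and $w'$ is conjugate to some $a_j^l$.

Since $\bar w=\bar w'$, the elements $u_0^k$ and $u_j^l$ are conjugate in $Q$. By Proposition 4.5, $j=0$, and $k$ and $l$ have the same $p$-adic valuation. But $p$ divides $l=\beta(\gamma)$ and does not divide $k$. This contradiction shows that nothing is twisted. ∎

**Proposition 4.7.** *For $p\ge7$ the manifolds $X_p$ and $X_p^*$ are not isometric.*

*Proof.* Let $B_p=\Pi_p\backslash\tilde B$. Let $\iota:B_p\to X_p$ be the zero section, an isometric embedding. Let $\mathrm{pr}:X_p^*\to B_p$ be the projection, a Riemannian submersion. Suppose that $\Psi:X_p\to X_p^*$ is an isometry.

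In each fundamental group, the fibre group $\mathbf Z^7$ is the largest abelian normal subgroup. Hence $\mathrm{pr}\circ\Psi\circ\iota$ induces an automorphism of $\Pi_p$, and so has degree $\pm1$. This map is also $1$-Lipschitz. Comparing areas shows that its differential is everywhere an isometry, so it is a diffeomorphism and $\Psi\circ\iota$ is horizontal.

Thus $X_p^*$ has a horizontal section. The section lifts to $\tilde B\times\{v\}$ for some $v\in T$, and
$$\gamma v+c(\gamma)=v\qquad(\gamma\in\Pi_p).$$

Let $\Lambda_0=\{m=0\}\subset\Lambda$. Every $c(\gamma)$ vanishes on $\Lambda_0$. So $v$ vanishes on $\gamma\xi-\xi$ for all $\xi\in\Lambda_0$ and $\gamma\in\Pi_p$. Take $\gamma\mapsto(a_j,a_j)$ for $j=1,2$. Proposition 4.4(3) shows that $50v$ vanishes on $\Lambda_0$. Since $\Pi$ acts trivially on $\Lambda/\Lambda_0$, the point $50v$ is fixed by $\Pi$. Therefore $50c(\gamma)=0$, that is, $p\mid50\,\alpha(\gamma)$ for all $\gamma\in\Pi_p$.

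Since $2\in W$, there is $g\in F$ with $\bar gu_0\bar g^{-1}=u_0^2$. An element $\gamma\mapsto(a_0^2\,ga_0^{-1}g^{-1},1)$ lies in $\Pi_p$ and has $\alpha(\gamma)=1$. Hence $p\mid50$, a contradiction. ∎

*Proof of Theorem B.* Choose $W$ with undecidable membership, and apply Propositions 4.6 and 4.7 to the primes $p\ge7$. ∎

**Corollary 4.8.** *For this $X$, the set of isospectral pairs of finite covers is not recursively enumerable. If ZFC is consistent, then for infinitely many $p$ the covers $X_p$ and $X_p^*$ are isospectral, but ZFC does not prove it.*

*Proof.* An enumeration of the isospectral pairs would enumerate the primes outside $W$, which is impossible.

Proposition 4.6 is a theorem of ZFC, and so is each true statement of the form $p\in W$. If ZFC is consistent, the primes for which it proves isospectrality therefore form an r.e. subset of the complement of $W$. Such a subset omits infinitely many elements of that complement. ∎

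**Remark.** Heat traces multiply under Riemannian products. Multiplying $X$ and its covers by a fixed torus therefore gives undecidability in every dimension at least nine.

### Example III

We now combine the two constructions. The free groups will force the rational solution in (4.2) to be an integer solution.

Let $W\subset\mathbf N$ be r.e. with undecidable membership. By Theorem 2.3 there is a system (4.1) whose integer solutions have as first coordinates $t_1$ exactly the numbers $2^k$ with $k\in W$. Define $P$, $B$ and $\Pi$ as in Example II, but with $Q=\mathbf Z^{r+1}$, the abelianization of $F$. Thus $(w,w')\in P$ exactly when $\varepsilon_j(w)=\varepsilon_j(w')$ for all $j$.

For $1\le i\le r$, map $F$ to the integral Heisenberg group by sending $a_i$ to $1+E_{12}$, sending $a_0$ to $1+E_{23}$, and sending the other generators to $1$. Let $\kappa_i(w)$ be the $(1,3)$ entry of the image of $w$. Then
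$$\kappa_i(w_1w_2)=\kappa_i(w_1)+\kappa_i(w_2)+\varepsilon_i(w_1)\varepsilon_0(w_2),\qquad\kappa_i(ga_0^lg^{-1})=l\,\varepsilon_i(g). \tag{4.9}$$
By the first identity, the formulas
$$\psi_0(\gamma)=\varepsilon_0(w),\qquad\psi_i(\gamma)=\kappa_i(w)-\kappa_i(w')$$
define a homomorphism $\psi:\Pi\to\mathbf Z^{r+1}$.

For $t\in\mathbf Z^r$ put $g_t=a_1^{t_1}\cdots a_r^{t_r}$, and choose $\gamma_t\mapsto(g_ta_0g_t^{-1},a_0)$. Then $\psi(\gamma_t)=(1,t)$. In particular, $\psi$ is onto.

Let $\Pi$ act on $\Lambda=\mathbf Z^{r+1}\oplus\mathbf Z^{r+q}\oplus\mathbf Z^3\oplus\mathbf Z^3$ by
$$\gamma\cdot(\eta,\zeta,y,y')=\big(\eta,\ \zeta+\Phi(\eta,\psi(\gamma)),\ \ell(w)y+\eta_0z(w),\ \ell(w')y'+\eta_0z(w')\big).$$
Choose any fibre metric $h$. Let $e$ be the coordinate $\eta_0$, let $c=\psi_0e/2$, and let $X'$ be the quotient of $M_0(\Pi,h)$ by the translation $e/2$. Put
$$\Pi^k=\{\gamma:\ \psi_1(\gamma)\equiv2^k\psi_0(\gamma)\pmod{2^{k+1}}\}.$$
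By Proposition 2.2, $M_0(\Pi^k,h)$ and $M_c(\Pi^k,h)$ are Riemannian covers of $X'$ of degree $2^{k+2}$.

**Proposition 4.10.** *There is a twisted element for $\Pi^k$ exactly when $k\in W$. Every twisted element has $\eta=\eta_0(1,t)$, where $\eta_0$ is odd and $t$ is an integer solution of (4.1) with $t_1=2^k$.*

*Proof.* Let $t$ be an integer solution with $t_1=2^k$. Then $\gamma_t$ lies in $\Pi^k$, has $\psi_0(\gamma_t)=1$, and fixes $((1,t),0,z(g_t),0)$. So that element is twisted.

Conversely, suppose that $\gamma\in\Pi^k$ fixes $(\eta,\zeta,y,y')$, where $\eta_0$ and $l=\psi_0(\gamma)$ are odd. Both $w$ and $w'$ have fixed points, and $\varepsilon_0(w)=\varepsilon_0(w')=l$. By Proposition 4.4, both are conjugate to $a_0^l$. By (4.9), $\psi(\gamma)=l(1,t)$ with $t\in\mathbf Z^r$.

By (4.2), $t$ solves (4.1) and $\eta=\eta_0(1,t)$. Since $l$ is odd, $t_1\equiv2^k\pmod{2^{k+1}}$. But $t_1$ is a power of $2$. Hence $t_1=2^k$ and $k\in W$. ∎

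*Proof of Theorem C.* For $k\in W$, let $\rho(k)\geq1$ be the least Euclidean norm of an integer solution with $t_1=2^k$.

There is $\delta>0$ such that $|\xi|_x\ge\delta|\xi|$ for all $x$ in a compact fundamental domain of $\Pi$. We have $|\gamma\xi|_{\gamma x}=|\xi|_x$, and $\Pi$ does not change the component $\eta$. It follows that $|\xi|_x\ge\delta|\eta|$ for every $x\in\tilde B$.

Let $k\in W$. By Proposition 4.10 and Theorem 3.2, the two covers of degree $2^{k+2}$ are not isospectral, but their eigenvalues below $4\pi^2\delta^2\rho(k)^2$ agree. The spectrum of each cover contains that of $X'$. By Weyl's law for $X'$, at least $\rho(k)/C$ initial eigenvalues therefore agree, where $C$ is a positive integer independent of $k$.

Suppose that $\rho(k)\le C\,\nu(2^{k+2})$ for all but finitely many $k\in W$. Apart from these exceptions, a bounded search for solutions would then decide whether $k\in W$. This is impossible. Hence $\rho(k)/C>\nu(2^{k+2})$ for infinitely many $k\in W$, as required. ∎

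## Appendix: Two Constructions from Group Theory

We obtain the affine action by differentiating a family of representations in $SL_2$. This is the viewpoint of Goldman and Margulis [GM] on Margulis's affine actions of free groups.

*Proof of Proposition 4.4.*

Let $F_2$ be free on $a$ and $b$. For $s\in\mathbf C$, define $\sigma_s:F_2\to SL(2,\mathbf C)$ by
$$\sigma_s(a)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\sigma_s(b)=\begin{pmatrix}1&0\\s&1\end{pmatrix}.$$
Write $\sigma$ and $\dot\sigma$ for the value and the $s$-derivative at $s=5$. Identify $\mathbf Z^3\subset\mathbf R^3$ with $\mathfrak{sl}(2,\mathbf Z)\subset\mathfrak{sl}(2,\mathbf R)$, and put
$$\ell(w)=\operatorname{Ad}\sigma(w),\qquad z(w)=\dot\sigma(w)\sigma(w)^{-1}.$$
By the product rule, this is an integral affine action of $F_2$. We identify $F$ with the subgroup freely generated by $a_j=b^jab^{-j}$, $0\le j\le r$. Since $z(a)=0$, assertion (1) holds.

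*Step 1. If $w\in F_2$ is not conjugate to a power of $a$ or $b$, then $\operatorname{tr}\dot\sigma(w)\ne0$.*

After conjugation, $w=a^{m_1}b^{n_1}\cdots a^{m_k}b^{n_k}$, with $k\ge1$ and all exponents nonzero. Then $\operatorname{tr}\sigma_s(w)$ is a polynomial in $s$ of degree $k$, with leading coefficient $\prod m_in_i$.

We locate its roots by the usual ping-pong estimate. Let $|s|>4$ and $|y_2|\le2|y_1|$. For nonzero integers $m$ and $n$, the matrix $\sigma_s(a^mb^n)$ sends $(y_1,y_2)$ to $(y_1',y_2')$, where $y_2'=y_2+nsy_1$ and $y_1'=y_1+my_2'$. Therefore
$$|y_2'|\ge(|s|-2)|y_1|\ge2|y_1|,\qquad|y_1'|\ge|y_2'|-|y_1|\ge\max\{\tfrac12|y_2'|,\ (|s|-3)|y_1|\}.$$
So $\sigma_s(w)$ preserves the cone $|y_2|\le2|y_1|$ and strictly increases $|y_1|$ on its nonzero vectors. In particular it has infinite order, and so its trace is not zero.

All roots of $\operatorname{tr}\sigma_s(w)$ thus lie in the disc $|s|\le4$. By the Gauss–Lucas theorem, the derivative does not vanish at $s=5$.

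*Step 2. Proof of (2).*

If $w$ fixes $y$, then $\dot\sigma(w)=y\sigma(w)-\sigma(w)y$, which has trace zero. By Step 1, $w$ is conjugate in $F_2$ to a power of $a$ or $b$.

Now let $w\in F$. The exponent sum of $b$ in $w$ is zero, so $w=ga^kg^{-1}$ for some $g\in F_2$ and $k\in\mathbf Z$. The kernel $K$ of that exponent sum is free on the elements $a_j=b^jab^{-j}$, $j\in\mathbf Z$. Write $g=g'b^j$ with $g'\in K$. Then $w=g'a_j^kg'^{-1}$.

Apply the retraction $K\to F$ that kills each $a_j$ with $j\notin\{0,\dots,r\}$. It shows that $w$ is trivial or is conjugate in $F$ to $a_j^k$ with $0\le j\le r$.

*Step 3. Proof of (3).*

Let $E_+,H,E_-$ be the standard basis of $\mathfrak{sl}(2,\mathbf Z)$. The map $\ell(a_0)-1$ sends $H$ to $-2E_+$ and sends $E_-$ to $H-E_+$. Its image therefore contains $2E_+$ and $2H$. The image of $\ell(a_1)-1$ contains
$$\ell(b)(2E_+)=2E_+-10H-50E_- .$$
The sum of the two images thus contains $50\,\mathfrak{sl}(2,\mathbf Z)$. Applying $\ell(b)$ gives the same statement for $a_1$ and $a_2$. ∎

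*Proof of Proposition 4.5.*

*Step 1.* Let
$$G_1=\langle\,u,\ t_i\ (i\in\mathbf Z)\ \mid\ t_put_p^{-1}=u^p\ \ (p\in W)\,\rangle .$$
Let $u$ act on $\mathbf Q$ by $x\mapsto x+1$. Let $t_p$ act by $x\mapsto px$ for $p\in W$, and let the other $t_i$ act trivially. This action shows that $u$ has infinite order and that $G_1$ has the following property.

$(*)$ If $k\neq0$ and $u^k$ is conjugate to $u^l$, then $l/k$ lies in the group generated by $W$.

*Step 2.* Killing $u$ shows that the subgroup $\Theta$ generated by the $t_i$ is free on them and is a retract of $G_1$. Form the HNN extension
$$G=\langle\,G_1,\ y\ \mid\ yt_iy^{-1}=t_{i+1}\ \ (i\in\mathbf Z)\,\rangle .$$
It is generated by $u$, $t_0$ and $y$, and it has an r.e. set of defining relations.

For $k\ne0$, the element $u^k$ is nontrivial and lies in the kernel of the retraction. It is therefore not conjugate in $G_1$ into $\Theta$. So in the Bass–Serre tree of $G$, the element $u^k$ fixes the vertex with stabilizer $G_1$ and no edge at that vertex. This vertex is then its only fixed point.

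An element of $G$ that conjugates $u^k$ to $u^l$ must fix the same vertex, and so lies in $G_1$. Hence $(*)$ holds in $G$.

*Step 3.* By Theorem 2.4, $G$ embeds in a finitely presented group $H$ in which $(*)$ still holds. Let $y_1,\dots,y_m$ generate $H$. Put $Q=H*\langle z\rangle$, with $z$ of infinite order, and take the generators
$$u_0=u,\qquad u_1=z,\qquad u_{i+1}=y_iz\quad(1\le i\le m).$$
Assertion (1) is clear.

Suppose that $k\neq0$ and $u_0^k$ is conjugate to $u_j^l$. If $j\ne0$, the exponent sum of $z$ gives $l=0$. Then $u^k=1$, which is false. Hence $j=0$. Retracting $Q$ onto $H$ and using $(*)$ proves (2). ∎
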